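\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}^2}
\def\J{\mathbb{J}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\W{\mathcal{W}}
\def\N{\mathcal{N}}
\def\Rb{\overline{R}}
\def\dt{\tilde{d}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\vol{\operatorname{vol}}
\def\err{\operatorname{err}}

\begin{document}

\begin{center}\LARGE
The exact form of the crossing singularities\\
in the double averaged restricted 3-body problem
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

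\begin{abstract}
We consider the restricted 3-body problem for the Sun, a planet and an asteroid, averaged over the two fast angles. The averaged equations are singular when the two Keplerian trajectories meet. Gronchi and Tardioli proved that, near a non-degenerate crossing, the averaged vector field has a Lipschitz-continuous extension from each side of the crossing set. We determine the singularity at every crossing configuration of two ellipses. At transversal crossings the extensions can be chosen real analytic. At tangent crossings we find an exact normal form: the averaged perturbing function is H\"older continuous with exponent $1/2$ and no better, and the vector field extends analytically from the linked configurations but is unbounded on the unlinked ones. For overlapping trajectories the function diverges logarithmically. We deduce that almost every initial condition has a unique generalized solution, defined for all times. Finally, we prove that these solutions are the limit in measure of the non-averaged evolutions as the mass ratio $\mu$ tends to zero, with local mean error $O(\mu^{1/3}\log(1/\mu))$ over times of order $1/\mu$.
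\end{abstract}

\section{Introduction}

The motion of a near-Earth asteroid is chaotic, and over long times it can be described only statistically. The usual model is obtained by averaging the perturbing function over the positions of the asteroid and of a planet on their Keplerian trajectories. The averaged function $\Rb$ is analytic as long as the orbit distance $d_{min}$, that is the distance between the two trajectories, is positive. However, the averaged evolution often drives $d_{min}$ to zero. The average then includes a collision, and the equations are singular.

After the study of close orbits by Lidov and Ziglin \cite{LZ}, Gronchi and Milani \cite{GM98} defined generalized solutions that pass through an orbit crossing. Their construction was extended to eccentric and inclined planets in \cite{G02}. The closest result to ours is due to Gronchi and Tardioli \cite[Theorem 4.2]{GT}. They subtract from the inverse distance an approximation centered at its extremum, and prove that the averaged vector field has two Lipschitz-continuous extensions near a non-degenerate crossing, one from each side. Mar\`o and Gronchi \cite{MG} obtained the same regularity in presence of a mean motion resonance. These results underlie the computations in \cite{FGS}, \cite{FGN}. They do not apply to tangent crossings, and the agreement of the generalized solutions with the true motion is tested in these works only numerically.

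In this paper we describe $\Rb$ near every crossing configuration, with no non-degeneracy assumption (Theorem~\ref{main}). Near transversal crossings
\[
\Rb=A-\sum_h B_h\,|\dt_h|,
\]
where $\dt_h$ are the signed local orbit distances of \cite{GTo} and $A,B_h$ are analytic. Hence the vector field has \emph{analytic} extensions. Near a tangent crossing
\[
\Rb=A-\max\bigl\{|\xi_3|,\ \bigl|\im\sqrt{\xi_1+i\xi_2}\bigr|\bigr\},
\]
where $\xi_1,\xi_2,\xi_3$ are part of an analytic coordinate system. Hence the extension theorem is false there, even for bounded extensions. The only remaining case is that of overlapping trajectories, where $\Rb$ diverges logarithmically.

This description has two dynamical consequences. The generalized solutions exist for all times and are unique for almost every initial condition (Theorem~\ref{global}). Moreover, they approximate the solutions of the full equations for most initial conditions, with no assumption on close approaches or resonances (Theorem~\ref{averaging}). To our knowledge this is the first proof of the averaging principle through orbit crossings.

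Several tools are borrowed. Averaging first over the planet, which turns it into a ring, is Gauss' method. The form ``analytic plus analytic times a model singularity'' is familiar from the theory of integrals with a non-degenerate pinch \cite{Pham}. The way we avoid exceptional sets follows Aizenman \cite{Aiz}. The use of the invariant volume in averaging goes back to Anosov \cite{Ano} and Neishtadt \cite{Nei}, who treat smooth perturbations (see \cite{LM}), and the damped homological equation goes back to Bogoliubov \cite{BM}.

Sections~\ref{s:dist} and \ref{s:aver} contain the geometric preliminaries and the equations. The main theorem is proved in Section~\ref{s:extract}. In Sections~\ref{s:gen} and \ref{s:evol} we study the generalized solutions and the orbit distance along them. Section~\ref{s:full} deals with the full equations.

\section{The orbit distance and the crossing set}
\label{s:dist}

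A \emph{trajectory} is an oriented ellipse with a focus at the origin and eccentricity $0\le e<1$. Let $E,E'$ be the trajectories of the asteroid and of the planet, and let $\E=(E,E')$. Primes always refer to the planet, and analytic means real analytic.

We use Poincar\'e's canonical elements $(L,\ell,Y)$. Here $L=k\sqrt a$, with $k$ Gauss' constant and $a$ the semimajor axis, $\ell$ is the mean longitude, and $Y\in\R^4$ consists of two conjugate pairs. Then $E=(L,Y)$ is an analytic chart on the trajectories with inclination different from $\pi$, and the others are covered by changing the reference plane. Delaunay's elements $(G,Z,g,z)$ can replace $Y$ wherever they are defined. The trajectories with a given $a$ form a symplectic manifold $M_a$, with volume $dY=dG\,dZ\,dg\,dz$.

\begin{remark}\label{free}
By the energy integral, a trajectory in $M_a$ is determined by one of its points $x$, with $0<|x|<2a$, and by the direction of motion at $x$. Both can be varied freely, as long as the direction is not parallel to $x$.
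\end{remark}

Let $\X(E,\ell)$, $\X'(E',\ell')$ be the positions of the two bodies, and set
\[
V=(\ell,\ell')\in\T,\qquad \tau=\partial_\ell\X,\qquad \tau'=\partial_{\ell'}\X',\qquad
d=|\X-\X'|,\qquad d_{min}=\min_V d .
\]
The crossing set is $\Sigma=\{d_{min}=0\}$. A common point of the trajectories is \emph{transversal} if $\tau\times\tau'\ne0$ there, and \emph{tangent} otherwise. The trajectories \emph{overlap} if they coincide as sets.

For $x$ near the ellipse $E'$, let $w_2$ be the height of $x$ over the plane of $E'$, and let $w_1$ be the signed distance from $E'$ of the projection of $x$ on that plane. We define the complex-valued analytic functions
\[
w(x,E')=w_1+iw_2,\qquad W(\ell,\E)=w\bigl(\X(E,\ell),E'\bigr).
\]
Then $|w|$ is the distance of $x$ from $E'$. On $E'$ the vectors $\nabla w_1,\nabla w_2$ are orthonormal and orthogonal to $\tau'$. The common points are the real zeros of $W$, and at such a point
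\begin{equation}\label{Wl}
|\partial_\ell W|=|\tau\times\tau'|/|\tau'| .
\end{equation}

\begin{lemma}\label{cases}
Let $\E_c\in\Sigma$ be non-overlapping. Then one of the following holds.
\begin{enumerate}
\item[(i)] There are one or two common points. They are transversal, and are simple zeros of $W$.
\item[(ii)] There is exactly one common point. It is tangent, the trajectories are coplanar, and $W$ has a zero of order exactly two.
\end{enumerate}
\end{lemma}

\begin{proof}
A tangent line to an ellipse spans its plane together with the focus, so tangency implies coplanarity. If the planes differ, the common points are therefore transversal. They lie on the line of nodes, so there are at most two.

If the planes coincide, write the ellipses in polar coordinates as $r(\vartheta)$, $r'(\vartheta)$. Then $1/r-1/r'=c_0+c_1\cos\vartheta+c_2\sin\vartheta$ is not identically zero, and it has at most two zeros counted with multiplicity. Near a common point, $W$ is this function times a non-vanishing factor. We conclude by \eqref{Wl}.
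\end{proof}

We recall the signed distance of \cite{GTo}. Let $h$ label a transversal common point. There the matrix $\mathcal A_h=\frac12\partial_V^2d^2$ is the Gram matrix of $\tau,-\tau'$, so that $\det\mathcal A_h=|\tau\times\tau'|^2>0$. Hence this zero of $d^2$ continues to a non-degenerate local minimum point $V_h(\E)$, analytic in $\E$, with value $d_h^2$. A subscript $h$ denotes evaluation at $V_h$. The vector $\X_h-\X_h'$ is parallel to $N_h=\tau_h\times\tau_h'/|\tau_h\times\tau'_h|$. Thus
\[
\dt_h=N_h\cdot(\X_h-\X'_h)
\]
is analytic, and $|\dt_h|=d_h$.

\begin{lemma}\label{sheet}
At a transversal crossing $\nabla_Y\dt_h\neq0$. For fixed $a$ and $E'$, the trajectories having only one point in common with $E'$ are dense in the hypersurface $\{\dt_h=0\}$ of $M_a$.
\end{lemma}

\begin{proof}
At the crossing, a variation $\delta$ of $Y$ gives $\delta\dt_h=N_h\cdot\delta\X$. By Remark~\ref{free} we can move the point along $N_h$, which proves the first claim.

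Two non-coplanar trajectories with two common points, at distances $r_1,r_2$ from the focus, have the same conic parameter $a(1-e^2)=2/(r_1^{-1}+r_2^{-1})$. By turning slightly the direction of motion at the point $h$, we can make both the planes and the conic parameters different.
\end{proof}

\section{Averaged equations}
\label{s:aver}

The heliocentric acceleration of the asteroid is $-k^2\X/|\X|^3+\mu\nabla_\X R$, where $\mu$ is the planet-to-Sun mass ratio and
\[
R=k^2\Bigl(\frac1{|\X-\X'|}-\frac{\X\cdot\X'}{|\X'|^3}\Bigr).
\]
The planet moves on a fixed trajectory $E'$ with mean motion $n'$. We allow $n'$ to depend on $\mu$ within a compact subset of $(0,\infty)$. Throughout, $t$ is the \emph{slow time}, that is $\mu$ times the physical time. The full equations are then
\begin{equation}\label{full}
\dot L=\partial_\ell R,\qquad \dot Y=-\J\nabla_YR,\qquad
\dot\ell=\frac{n(L)}\mu-\partial_LR,\qquad \dot\ell'=\frac{n'}\mu ,
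\end{equation}
with $n(L)=k^4/L^3$ and $\J$ the standard symplectic matrix. The second term of $R$ has zero mean over $\ell'$. Outside $\Sigma$ the averaged equations are therefore
\begin{equation}\label{aver}
\dot L=0,\qquad \dot Y=-\J\nabla_Y\Rb,\qquad\text{where}\quad
\Rb=\frac{k^2}{4\pi^2}\int_{\T}\frac{dV}{d}.
\end{equation}
With $\{F,H\}=-\nabla_YF\cdot\J\nabla_YH$ we have $\dot F=\{F,\Rb\}$ along their solutions.

In this notation, \cite[Theorem 4.2]{GT} reads as follows. Assume that $\E_c$ has one crossing point and that all the critical points of $d^2$ are non-degenerate. Then the restrictions of $\nabla_Y\Rb$ to $\{\dt_h<0\}$ and $\{\dt_h>0\}$ have Lipschitz-continuous extensions to a neighborhood of $\E_c$, with difference
\begin{equation}\label{old}
2\nabla_Y(B_h^0\dt_h),\qquad B^0_h=\frac{k^2}{2\pi\sqrt{\det\mathcal A_h}} .
\end{equation}
We shall not use this result, but recover it in Remark~\ref{compare}.

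\section{Extraction of the singularity}
\label{s:extract}

We perform the two integrations in \eqref{aver} one at a time:
\[
\Rb=\frac{k^2}{4\pi^2}\int_0^{2\pi}U\bigl(\X(E,\ell),E'\bigr)\,d\ell,\qquad
U(x,E')=\int_0^{2\pi}\frac{d\ell'}{|x-\X'(E',\ell')|}.
\]
The ring potential $U$ is analytic for $x\notin E'$. First we separate its singular part.

\begin{lemma}\label{ring}
Let $x_c$ be a point of $E_c'$. There are functions $P,Q$, analytic near $(x_c,E_c')$, such that
\[
U=Q-P\log|w|^2\quad\text{where }w\ne0,\qquad P=1/|\tau'|\quad\text{where }w=0 .
\]
\end{lemma}

\begin{proof}
At $(x_c,E'_c)$ the function $\ell'\mapsto|x-\X'|^2$ has a single zero, with second derivative $2|\tau'|^2$. For nearby $(x,E')$ it has a non-degenerate minimum point $\ell'_*$, analytic in $(x,E')$, with value $\varrho=|w|^2$. So near this point
\[
|x-\X'|^2=\varrho+v^2,\qquad v=(\ell'-\ell'_*)\sqrt{\psi},
\]
with $\psi>0$ analytic. We take $v$ as a new variable and set $\phi(v)=\partial\ell'/\partial v$. Note that $\phi(0)=1/|\tau'|$ when $\varrho=0$.

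Choose $r>0$ such that $\phi$ is holomorphic and bounded for $|v|<4r$ and $(x,E')$ in a complex neighborhood of $(x_c,E'_c)$. Shrink this neighborhood so that $y_\pm=\sqrt{\varrho+r^2}\pm r$ are holomorphic and $|y_\pm|\le3r$. The complement of the arc $|v|\le r$ gives an analytic contribution to $U$.

On the arc, for $\varrho>0$, we substitute $y=v+\sqrt{\varrho+v^2}$. Then $v=(y-\varrho/y)/2$ and $dv/\sqrt{\varrho+v^2}=dy/y$. Both $y$ and $\varrho/y$ range over $[y_-,y_+]$, since $y_+y_-=\varrho$. By Cauchy's estimates,
\[
\phi\Bigl(\frac{y-z}2\Bigr)=\sum_{p,q\ge0}\phi_{pq}\,y^pz^q,\qquad |\phi_{pq}|\le C(4r)^{-p-q}.
\]
Setting $z=\varrho/y$ and integrating term by term, we get
\[
\int_{-r}^r\frac{\phi(v)\,dv}{\sqrt{\varrho+v^2}}
=(2\log y_+-\log\varrho)\sum_p\phi_{pp}\varrho^p
+\sum_{p\ne q}\phi_{pq}\,\frac{y_+^py_-^q-y_-^py_+^q}{p-q}.
\]
Both series converge uniformly on the complex neighborhood. The lemma follows with $P=\sum_p\phi_{pp}\varrho^p$.
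\end{proof}

Let $\E_c\in\Sigma$ be non-overlapping. Denote by $\ell^c_h$ the real zeros of $W(\cdot,\E_c)$ and by $m_h\in\{1,2\}$ their orders. Since $P>0$, near $\ell_h^c$ we can use the analytic parameter
\begin{equation}\label{defs}
s=\frac{k^2}{2\pi}\int_{\ell^c_h}^{\ell}P\bigl(\X(E,\lambda),E'\bigr)\,d\lambda .
\end{equation}
As a function of $(s,\E)$, $W$ extends holomorphically to a complex neighborhood of $(0,\E_c)$. By Weierstrass' preparation theorem \cite{Hor},
\begin{equation}\label{prep}
W=u_h(s,\E)\,\Pi_h(s,\E).
\end{equation}
Here $u_h$ is holomorphic and does not vanish, and $\Pi_h$ is a monic polynomial in $s$ of degree $m_h$, with coefficients holomorphic in $\E$ and $\Pi_h(s,\E_c)=s^{m_h}$. Let $\zeta_{h,j}(\E)$, $1\le j\le m_h$, be its roots.

\begin{proposition}\label{roots}
There is a function $A$, analytic near $\E_c$, such that
\[
\Rb=A-\sum_h\sum_{j=1}^{m_h}|\im\zeta_{h,j}| .
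\]
\end{proposition}

\begin{proof}
Fix a small $r>0$, and take $\E$ so close to $\E_c$ that $|\zeta_{h,j}|<r/2$. The complement of the arcs $|s|\le r$ contributes an analytic function to $\Rb$, and so does the term $Q$ on these arcs. By \eqref{defs}, what is left on the arc $h$ is
\[
-\frac1\pi\int_{-r}^r\log|W|\,ds=-\frac1\pi\int_{-r}^r\log|u_h|\,ds-\frac1\pi\sum_j\int_{-r}^r\log|s-\zeta_{h,j}|\,ds .
\]
The first term on the right is analytic. For $|\zeta|<r$ we have
\begin{equation}\label{logint}
\int_{-r}^r\log|s-\zeta|\,ds=\pi|\im\zeta|+\re\Phi(\zeta),
\end{equation}
where $\Phi(\zeta)=(r-\zeta)\log(r-\zeta)+(r+\zeta)\log(r+\zeta)-2r$ is holomorphic. Indeed, for $\im\zeta>0$ we use the primitive $(s-\zeta)\log(s-\zeta)-s$ and the relation $\log(-r-\zeta)=\log(r+\zeta)-i\pi$. The other cases follow by conjugation and continuity. Finally,
\[
\sum_j\Phi(\zeta_{h,j})=\frac1{2\pi i}\oint_{|s|=3r/4}\Phi\,\frac{\partial_s\Pi_h}{\Pi_h}\,ds
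\]
is holomorphic in $\E$.
\end{proof}

We can now describe all the singularities of $\Rb$.

\begin{theorem}\label{main}
Every $\E_c\in\Sigma$ has a neighborhood $\W$, in the $10$-dimensional space of configurations, on which one of the following holds.
\begin{enumerate}
\item[(i)] If $\E_c$ has one or two transversal crossing points, there are analytic functions $A$ and $B_h>0$ such that
\begin{equation}\label{transv}
\Rb=A-\sum_hB_h\,|\dt_h|,\qquad\text{and}\qquad
B_h=\frac{k^2}{2\pi|\tau_h\times\tau_h'|}\ \text{ on }\{\dt_h=0\}.
\end{equation}
\item[(ii)] If $\E_c$ is a non-overlapping tangent crossing, there are analytic functions $A$, $\xi_1,\xi_2,\xi_3$, with $\xi_j(\E_c)=0$ and $\nabla_Y\xi_1,\nabla_Y\xi_2,\nabla_Y\xi_3$ linearly independent, such that
\begin{equation}\label{tang}
\Rb=A-\max\bigl\{|\xi_3|,\ \bigl|\im\sqrt{\xi_1+i\xi_2}\bigr|\bigr\}.
\end{equation}
The set $\Sigma\cap\W$ is where the two entries of the maximum are equal.
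\item[(iii)] If the trajectories of $\E_c$ overlap, orient them in the same way, which does not affect $\Rb$, and let $\varepsilon=|E-E'|$ in an analytic chart. Then, for $\varepsilon>0$,
\begin{equation}\label{overlap}
\Rb=\frac{k^2}{2\pi^2}\Bigl(\int_0^{2\pi}\frac{d\ell'}{|\tau'|}\Bigr)\log\frac1\varepsilon+O(1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{cases} there are no other cases.

\smallskip\noindent\emph{(i)} Here $m_h=1$, so that $\im\zeta_{h,1}$ is analytic. It vanishes exactly when $W$ has a real zero near $\ell^c_h$, that is when $\dt_h=0$. By Lemma~\ref{sheet}, $\im\zeta_{h,1}=b_h\dt_h$ with $b_h$ analytic. As $\E$ tends to a point of $\{\dt_h=0\}$, \eqref{prep} gives
\[
d_h=\min_{s\ \mathrm{real}}|u_h|\,|s-\zeta_{h,1}|=\bigl(|\partial_sW|+o(1)\bigr)\,|\im\zeta_{h,1}|,
\]
where $\partial_sW$ is evaluated at the limit crossing point. By \eqref{Wl}, \eqref{defs} and Lemma~\ref{ring}, $|\partial_sW|=2\pi|\tau_h\times\tau_h'|/k^2$. Thus $b_h\ne0$, and Proposition~\ref{roots} gives \eqref{transv} with $B_h=|b_h|$.

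\smallskip\noindent\emph{(ii)} We drop the index $h$ and write $\Pi=(s-\alpha)^2-\beta$, with $\alpha,\beta$ holomorphic and vanishing at $\E_c$. The roots are $\alpha\pm\sqrt\beta$, and
\[
|\im(\alpha+\sqrt\beta)|+|\im(\alpha-\sqrt\beta)|=2\max\{|\im\alpha|,|\im\sqrt\beta|\}.
\]
This gives \eqref{tang} with $\xi_1+i\xi_2=4\beta$ and $\xi_3=2\im\alpha$. A root is real if and only if the two entries are equal.

It remains to prove the independence of the gradients. At $\E_c$ the trajectories are coplanar, so $W$ and $u=W/s^2$ are real for real $s$. For a variation $\delta$ of $Y$ at $\E_c$ we have $\delta W=s^2\delta u-u\,(2s\,\delta\alpha+\delta\beta)$. At $s=0$ this gives
\[
\delta W=-u\,\delta\beta,\qquad \im\partial_s\delta W=-2u\im\delta\alpha-\partial_su\,\im\delta\beta .
\]
So it is enough to show that $(\re\delta W,\im\delta W,\im\partial_s\delta W)$ at $s=0$ can take any value in $\R^3$.

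By Remark~\ref{free} we can push the contact point along the normal to the ellipse, keeping the trajectory in its plane. This gives a value $(c,0,0)$ with $c\ne0$. We can also rotate the trajectory about an axis $b$ lying in the plane. Then $\im\delta W=N\cdot(b\times\X)$, where $N$ is the unit normal to the plane. Since $\X$ and $\partial_s\X$ are linearly independent, the choice of $b$ gives arbitrary values to the last two components.

\smallskip\noindent\emph{(iii)} Cover $E'_c$ by finitely many neighborhoods as in Lemma~\ref{ring}. Near the ellipse we get $U=-2|\tau'|^{-1}\log|w|+O(1)$, with $\tau'$ evaluated at the nearest point. Hence
\begin{equation}\label{ov1}
\Rb=-\frac{k^2}{2\pi^2}\int_0^{2\pi}\Bigl(\frac1{|\tau'(E',\ell)|}+O(\varepsilon)\Bigr)\log|W|\,d\ell+O(1).
\end{equation}
Write $E=E'+\varepsilon\eta$ with $|\eta|=1$. Since $W\equiv0$ for $E=E'$, we have $W=\varepsilon\widetilde W$ with $\widetilde W$ analytic in $(\ell,E',\varepsilon,\eta)$.

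For $\varepsilon=0$, $\widetilde W$ is the normal displacement of the ellipse under the variation $\eta$, and it is not identically zero in $\ell$. Indeed, $\im\widetilde W\equiv0$ implies that the plane has zero variation. Then $\re\widetilde W\equiv0$ implies that the three coefficients of $1/r(\vartheta)$ have zero variation. The plane and these coefficients are coordinates on the trajectories, so this would give $\eta=0$.

The preparation theorem and the compactness of the set of pairs $(\ell,\eta)$ now show that $\int_0^{2\pi}\bigl|\log|\widetilde W|\bigr|\,d\ell$ is uniformly bounded. Inserting $\log|W|=\log\varepsilon+\log|\widetilde W|$ in \eqref{ov1} gives \eqref{overlap}.
\end{proof}

\begin{corollary}\label{ext}
In case (i), the averaged vector field extends analytically to $\W$ from each region where the $\dt_h$ have constant signs. The extensions of $\nabla_Y\Rb$ from the sides $\dt_h<0$ and $\dt_h>0$ differ by $2\nabla_Y(B_h\dt_h)$.

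In case (ii), $\Rb$ is H\"older continuous with exponent $1/2$, and with no larger exponent. The set $\W\setminus\Sigma$ consists of three regions. The vector field extends analytically to $\W$ from the two regions $\pm\xi_3>|\im\sqrt{\xi_1+i\xi_2}|$. In the third region it is unbounded in every neighborhood of $\E_c$, even for fixed $a$ and $E'$.
\end{corollary}

\begin{proof}
In case (i) replace $|\dt_h|$ by $\pm\dt_h$. In case (ii), $\Rb=A\mp\xi_3$ in the first two regions. The function $|\im\sqrt{\xi_1+i\xi_2}|$ is H\"older continuous with exponent $1/2$. On the curve $\xi=(-\epsilon,0,0)$, $\epsilon>0$, which lies in the third region and can be followed by varying only $Y$, we have $\Rb=A-\sqrt\epsilon$.
\end{proof}

In case (ii), $\Sigma$ is the Whitney umbrella $\xi_2^2=4\xi_3^2(\xi_1+\xi_3^2)$, $\xi_1+\xi_3^2\ge0$. The third region contains disjoint coplanar ellipses, for which $\alpha$ is real and $\beta<0$. So it consists of unlinked ellipses. The other two regions are separated from it by one transversal crossing, and consist of linked ellipses.

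\begin{remark}\label{compare}
For one transversal crossing point, the extensions constructed in \cite{GT} are the gradients of
\[
A-(B_h-B_h^0)|\dt_h|\mp B_h^0\dt_h .
\]
Since $B_h=B^0_h$ on $\{\dt_h=0\}$, the middle term is an analytic multiple of $\dt_h|\dt_h|$, whose gradient is Lipschitz-continuous. This recovers \eqref{old}. It also shows that any loss of smoothness in those extensions comes from subtracting only the leading singular term.
\end{remark}

\begin{remark}
The proofs of Lemma~\ref{ring}, Proposition~\ref{roots} and case (i) apply to $\int\varphi\,dV/d$ for any analytic weight $\varphi(\E,V)>0$. One treats $\ell$ as a further parameter in the lemma, and gets $P=\varphi/|\tau'|$ on the ellipse. Any real analytic weight is a difference of two positive ones. Hence the derivatives of the resonant Fourier coefficients considered in \cite{MG} also have analytic extensions.
\end{remark}

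\section{Generalized solutions}
\label{s:gen}

From now on $E'$ is fixed. We adopt the notion of solution used in \cite{GT}.

\begin{definition}
A \emph{generalized solution} of \eqref{aver} is a continuous curve in some $M_a$ which meets $\Sigma$ only at isolated times, solves \eqref{aver} at the other times, and has finite one-sided limits of the velocity at the crossing times.
\end{definition}

Near a configuration with a single, transversal, crossing point we write
\[
\Rb=A-|\sigma|,\qquad \sigma=B_h\dt_h,\qquad \nu=\{\sigma,A\}.
\]
The vector field equals $f_\pm=-\J\nabla_Y(A\mp\sigma)$ on $\{\pm\sigma>0\}$. Since $\{\sigma,\sigma\}=0$,
\begin{equation}\label{sdot}
\dot\sigma=\nu\qquad\text{on both sides of }\Sigma .
\end{equation}
Let $\Omega$ be the open set of trajectories which either do not meet $E'$, or meet it at a single transversal point with $\nu\neq0$. A generalized solution is \emph{regular} if it lies in $\Omega$.

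\begin{proposition}\label{flow}
The regular solutions are piecewise analytic and define a continuous local flow on $\Omega$, which preserves $\Rb$ and the volume of each $M_a$. A generalized solution starting in $\Omega$ coincides with the regular one as long as both are defined.
\end{proposition}

\begin{proof}
Consider a point of $\Omega\cap\Sigma$, say with $\nu>0$. By \eqref{sdot}, any generalized solution nearby goes from $\sigma<0$ to $\sigma>0$. So it follows the flow $\Phi_-$ of $f_-$ until the crossing time $t_c$, and the flow $\Phi_+$ of $f_+$ afterwards. Conversely, this concatenation is a generalized solution, and $t_c$ is analytic in the initial condition by the implicit function theorem. This proves existence, uniqueness, continuity and the conservation of $\Rb$.

At fixed $a$, the differential of the map $\Phi_+^{t-t_c}\circ\Phi_-^{t_c}$ is $D\Phi_+\,S\,D\Phi_-$, where
\[
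S=\mathrm{Id}+\frac1\nu(f_+-f_-)\,\nabla_Y\sigma^{T}=\mathrm{Id}+\frac2\nu\,\J\nabla_Y\sigma\,\nabla_Y\sigma^{T}.
\]
The matrix $S$ is symplectic. Thus the flow maps are symplectic outside the null set where the initial or final point lies on $\Sigma$.
\end{proof}

A solution may leave $\Omega$ by grazing $\Sigma$, by reaching a double or a tangent crossing, or because $e\to1$. Theorem~\ref{main} allows us to show that all this is exceptional.

\begin{theorem}\label{global}
For every $E'$ and every $a>0$, almost every point of $M_a$ lies on a regular solution defined for all $t\in\R$. This is the only generalized solution through that point, and it has finitely many crossings in each bounded time interval.
\end{theorem}

\begin{proof}
The set $\Sigma\cap M_a$ is null by Lemma~\ref{sheet} and Theorem~\ref{main}(ii). By Proposition~\ref{flow} we only need to prove global existence, and we consider $t\ge0$. Fix $T>0$, and let $t_*(Y_0)$ be the minimum of $T$ and the existence time of the regular solution from $Y_0$. Volume preservation gives, for measurable $F\ge0$,
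\begin{equation}\label{vol1}
\int dY_0\int_0^{t_*}F(Y(t))\,dt\le T\int_{M_a}F\,dY .
\end{equation}

We use the following criterion. Let $\Theta\geq 0$ be continuous on an open set $\W\subset M_a$, positive on $\W\cap\Omega$ and smooth on $\W\setminus\Sigma$. Assume that
\begin{equation}\label{crit}
\int_{\W\cap\{\delta<\Theta<2\delta\}}|\dot\Theta|\,dY=o(\delta)\qquad(\delta\to0).
\end{equation}
Then only a null set of solutions can stay in $\W$ for $t$ close to $t_*$ and have $\liminf_{t\to t_*}\Theta=0$. Indeed, let $F_\delta$ be $|\dot\Theta|/\delta$ on the domain of integration in \eqref{crit}, and zero elsewhere. Such a solution has $\int_0^{t_*}F_\delta\,dt\ge1$ for all small $\delta$, and we conclude by \eqref{vol1} and Fatou's lemma.

First take $\W=M_a$ and $\Theta=G$, the modulus of the angular momentum. The averaged torque gives
\[
|\dot G|\le C\int_{\T}\frac{|\X|}{d^2}\,dV .
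\]
At fixed $G$, the measure $dZ\,dg\,dz$ is $G$ times a Haar measure on the rotations of the ellipse. With $r=|\X|$ and $r'=|\X'|$, the mean of $|\X|/d^2$ over the rotations is
\[
\frac1{2r'}\log\frac{r+r'}{|r-r'|}.
\]
Its integral over $\ell$ is bounded uniformly for $e\ge1/2$. To see this, use the eccentric anomaly $u$, for which $r=a(1-e\cos u)$ and $d\ell\le2\,du$, and recall that $\int_0^{2\pi}\log|c-\cos u|\,du\ge-2\pi\log2$ for all real $c$. So the integral in \eqref{crit} is $O(\delta^2)$. Hence almost every solution stays in a compact subset of $M_a$ up to time $t_*$.

By \eqref{overlap} and the conservation of $\Rb$, it also stays away from the overlapping configurations. Away from these, $\nabla_Y\Rb$ is locally integrable. In fact it is bounded near transversal crossings, and near tangent ones \eqref{tang} gives
\begin{equation}\label{gradt}
|\nabla_Y\Rb|\le C|\xi_1+i\xi_2|^{-1/2}.
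\end{equation}
By \eqref{vol1}, almost every solution has finite length, hence a limit $Y_c$ as $t\to t_*$. If $t_*<T$ then $Y_c\notin\Omega$. There are three possibilities. In each of them we give a function $\Theta$ which vanishes at $Y_c$ and satisfies \eqref{crit} on a small neighborhood.

\smallskip\noindent\emph{One transversal point, with $\nu=0$.} Take $\Theta=(|\sigma|+\nu^2)^{1/2}$. By \eqref{sdot},
\[
|\dot\Theta|\le\frac{|\nu|+2|\nu||\dot\nu|}{2\Theta}\le C .
\]
Moreover $\vol\{\Theta<2\delta\}\le\vol\{|\sigma|<4\delta^2\}=O(\delta^2)$.

\smallskip\noindent\emph{Two transversal points.} Take $\Theta=|\dt_1|+|\dt_2|$, so that $\dot\Theta$ is bounded. By Lemma~\ref{sheet}, the analytic function $\dt_2$ vanishes only on a null subset of the hypersurface $\{\dt_1=0\}$. Using $\dt_1$ as a coordinate, we get $\vol\{\Theta<2\delta\}=o(\delta)$.

\smallskip\noindent\emph{A tangent point.} Take $\Theta=|(\xi_1,\xi_2,\xi_3)|$. By \eqref{gradt}, the integral in \eqref{crit} is $O(\delta^{5/2})$.

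\smallskip
Countably many such neighborhoods cover all the possible limits $Y_c$. Hence $t_*=T$ almost everywhere.
\end{proof}

\section{Evolution of the orbit distance}
\label{s:evol}

It is proved in \cite{GT} that the signed distance is of class $C^1$ in time across a crossing. Formula \eqref{transv} gives a more precise statement.

\begin{proposition}
Let $t_c$ be a crossing time of a generalized solution, with a single transversal crossing point, and let $\bar d_h(t)$ be the value of $\dt_h$ along the solution. Then $\bar d_h$ is analytic on each side of $t_c$, up to $t_c$, and its derivative is Lipschitz-continuous across $t_c$. With $\tilde\nu=\{\dt_h,A\}$, the limit of the second derivative at $t_c$ from a side where $\pm\bar d_h>0$ is
\[
\{\tilde\nu,A\}\mp\bigl(B_h\{\tilde\nu,\dt_h\}+\tilde\nu\,\{\dt_h,B_h\}\bigr).
\]
\end{proposition}

\begin{proof}
On each side of $t_c$ the solution follows one of the analytic fields $f_\pm$. By \eqref{transv},
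\[
\dot{\bar d}_h=\tilde\nu-|\dt_h|\,\{\dt_h,B_h\},
\]
and the right hand side is a Lipschitz-continuous function of $Y$. We differentiate once more along $f_\pm$ and set $\dt_h=0$.
\end{proof}

\section{Comparison with the full equations}
\label{s:full}

Set $I=(L,Y)$ and $\omega(L)=(n(L),n')$, and write \eqref{full} as
\[
\dot I=f(I,V),\qquad \dot V=\mu^{-1}\omega(L)+\gamma(I,V).
\]
This flow preserves $dI\,dV$. Outside $\Sigma$, the mean $\bar f$ of $f$ over $V$ is the vector field in \eqref{aver}.

For an initial condition $(I_0,V_0)$, let $I(t)$ be given by the full equations and let $\bar I(t)$ be the regular solution with $\bar I(0)=I_0$. We define
\[
\err_\mu(I_0,V_0)=\min\Bigl\{1,\ \sup_{0\le t\le T}|I(t)-\bar I(t)|\Bigr\}.
\]
We set $\err_\mu=1$ if the true solution has a collision, or leaves the domain of the elements, by time $T$. Recall that $t=T$ corresponds to the physical time $T/\mu$.

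\begin{theorem}\label{averaging}
Consider a regular solution defined on $[0,T]$, with any number of crossings, and choose the reference plane so that its inclination is never $\pi$. There are a neighborhood $\N$ of its initial point in the space of the $I$, and a constant $C$, such that for small $\mu$
\begin{equation}\label{rate}
\int_{\N\times\T}\err_\mu\,dI_0\,dV_0\le C\mu^{1/3}\log\frac1\mu .
\end{equation}
Consequently, for every $T>0$ and every absolutely continuous probability distribution of elliptic initial conditions, the osculating trajectory converges in probability to the generalized solution as $\mu\to0$, uniformly on $[0,T]$.
\end{theorem}

Such a reference plane exists, because the normal to the orbit describes a piecewise analytic curve, which cannot fill the sphere. Fix a compact neighborhood $K\subset\Omega$ of the given solution, inside the chart. By Proposition~\ref{flow} we can choose $\N$ so that all the solutions $\bar I$ starting in $\N$ are regular on $[0,T]$ and keep a fixed distance from $\partial K$. Below, $c$ and $C$ are positive constants independent of $\mu$.

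First we show that these solutions are stable, although $\bar f$ is discontinuous.

\begin{lemma}\label{stab}
There are $\eta_0,C>0$ with the following property. Let $\bar I(0)\in\N$ and $T'\le T$. Let $I:[0,T')\to K$ be continuous, outside $\Sigma$ for almost all times, and such that
\[
I(t)=\bar I(0)+\int_0^t\bar f(I(t'))\,dt'+\rho(t),\qquad|\rho|\le\eta\le\eta_0 .
\]
Then $|I-\bar I|\le C\eta$ on $[0,T')$.
\end{lemma}

\begin{proof}
Cover $K$ by finitely many balls, on whose closures either $\bar f$ is smooth, or $\Rb=A-|\sigma|$ with $|\nu|\ge c$. Put $J=I-\rho$, so that $\dot J=\bar f(I)$ is bounded. For a small $\theta>0$ set
\[
\delta_0=|J(t_0)-\bar I(t_0)|,\qquad \delta=\sup_{[t_0,t_0+\theta]}|J-\bar I| .
\]
If $\theta,\delta_0,\eta$ are small, then $I,J,\bar I$ stay in one ball on this interval. We claim that
\begin{equation}\label{step}
\delta\le C(\delta_0+\eta+\theta\delta),
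\end{equation}
with $C$ independent of $\theta$. This is clear in a ball of the first kind.

In a ball of the second kind, \eqref{sdot} gives $\frac{d}{dt}\sigma(J)=\nu(I)+O(\eta)$ and $\frac d{dt}\sigma(\bar I)=\nu(\bar I)$. Hence
\[
|\sigma(I)-\sigma(\bar I)|\le C(\delta_0+\eta+\theta\delta).
\]
The points $I$ and $\bar I$ can be on opposite sides of $\Sigma$ only when $|\sigma(\bar I)|$ satisfies the same bound. Since $|\nu|\ge c$, this happens during a time at most $C(\delta_0+\eta+\theta\delta)$. At the other times $|\bar f(I)-\bar f(\bar I)|\le C(\delta+\eta)$. Integrating, we get \eqref{step}.

Now fix $\theta$ with $C\theta\le1/2$, so that $\delta\le2C(\delta_0+\eta)$. We iterate this bound at most $1+T/\theta$ times, which is allowed if $\eta_0$ is small.
\end{proof}

Next we remove the fast oscillations. Let $\Lambda=\log(1/\mu)$, and let $\|\cdot\|$ be the norm of $L^1(K\times\T)$.

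\begin{lemma}\label{corr}
For small $\mu$ there are a smooth function $u$ and a function $\mathcal R$ on $K\times\T$ such that, along the solutions of \eqref{full} and outside $\Sigma$,
\[
\frac d{dt}(I+\mu u)=\bar f(I)+\mathcal R ,
\]
with $\mu\sup|u|\le C\mu^{1/3}$ and $\|\mathcal R\|\le C\mu^{1/3}\Lambda$.
\end{lemma}

\begin{proof}
Write $D=d_{min}$, and let $V_*(I)=(\ell_*,\ell'_*)$ be an absolute minimum point of $d$. All the crossings in $K$ are single and transversal. By Lemma~\ref{sheet} and compactness we have, uniformly in $L$,
\begin{equation}\label{geom}
d\ge c\,(D+|V-V_*|),\qquad \vol\{Y:(L,Y)\in K,\ D\le s\}\le Cs .
\end{equation}
Also, $|f|+|\gamma|\le Cd^{-2}$, and the derivatives of $f$ of order $j$ are $O(d^{-2-j})$. We set
\[
\epsilon=\mu^{1/3}\Lambda,\qquad\lambda=\mu^{1/3}/\Lambda .
\]

\smallskip\noindent\emph{Definition of $u$.} Take a smooth function $\chi$, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $F=\chi(d/\epsilon)f$, and let $\bar F$ be its mean over $V$. By \eqref{geom}, the set $\{d\le s\}$ has measure $O(s^3)$ in $K\times\T$. Therefore $d^{-2}$ is integrable, and
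\begin{equation}\label{e1}
\|f-F\|+\|\bar f-\bar F\|\le C\epsilon .
\end{equation}
With $F_\kappa$, $\kappa\in\mathbb Z^2$, the Fourier coefficients of $F$, we define
\[
u=\int_0^\infty e^{-\lambda\vartheta}(F-\bar F)(I,V+\vartheta\omega)\,d\vartheta
=\sum_{\kappa\ne0}\frac{F_\kappa(I)\,e^{i\kappa\cdot V}}{\lambda-i\kappa\cdot\omega}.
\]
Then $\omega\cdot\partial_Vu=\lambda u-(F-\bar F)$. So the required identity holds with
\[
\mathcal R=(f-F)-(\bar f-\bar F)+\lambda u+\mu(\partial_Iu\,f+\partial_Vu\,\gamma).
\]
By \eqref{geom}, $|F|\le C(\epsilon+|\ell'-\ell'_*|)^{-2}$. The integral of this bound over one period of $\ell'$ is $O(1/\epsilon)$. Hence $\mu|u|\le C\mu/(\epsilon\lambda)=C\mu^{1/3}$.

\smallskip\noindent\emph{Fourier coefficients.} Let $s$ run over the $O(\Lambda)$ numbers $2^j\epsilon$, $j\ge0$, that do not exceed $\max d$. Then
\[
F=\sum_sF^s,\qquad F^s=\bigl(\chi(d/s)-\chi(d/2s)\bigr)f .
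\]
The function $F^s$ vanishes unless $D\le4s$. Its support in $V$ has area $O(s^2)$, and its derivatives of order $j$ are $O(s^{-2-j})$. Integration by parts gives
\begin{equation}\label{fourier}
|F^s_\kappa|+s\,|\partial_IF^s_\kappa|\le C\,\mathbf 1_{\{D\le4s\}}\,(1+s|\kappa|)^{-5}.
\end{equation}

\smallskip\noindent\emph{Small divisors.} Let $\kappa\ne0$. If $|\kappa_1|/|\kappa|$ is small, then $|\kappa\cdot\omega|\ge c|\kappa|$. Otherwise $|\partial_L(\kappa\cdot\omega)|\ge c|\kappa|$, and we can use $\kappa\cdot\omega$ as integration variable. In both cases, over the range of $L$ in $K$,
\begin{equation}\label{small}
\begin{aligned}
\int\frac{dL}{|\lambda-i\kappa\cdot\omega|}&\le C\,\frac{\log(2+|\kappa|/\lambda)}{|\kappa|}\le C\Lambda\,\frac{1+s|\kappa|}{|\kappa|},\\
\int\frac{dL}{|\lambda-i\kappa\cdot\omega|^2}&\le\frac C{\lambda|\kappa|}.
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Estimate of $\mathcal R$.} We integrate over $V$, then over $Y$, then over $L$, and we use
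\[
\sum_{\kappa\ne0}\frac{(1+s|\kappa|)^{-3}}{|\kappa|}\le\frac Cs,\qquad
\sum_{\kappa\ne0}(1+s|\kappa|)^{-3}\le\frac C{s^2}.
\]
From \eqref{geom}, \eqref{fourier} and \eqref{small} we obtain
\begin{equation}\label{e2}
\|\lambda u\|\le C\lambda\sum_s s\sum_{\kappa\ne0}\frac{\Lambda}{|\kappa|(1+s|\kappa|)^4}\le C\lambda\Lambda^2 .
\end{equation}
For the gradient $\partial u$ with respect to $(I,V)$, \eqref{fourier} gives
\[
|\partial u|\le C\sum_s\mathbf 1_{\{D\le4s\}}\sum_{\kappa\ne0}\frac1{(1+s|\kappa|)^5}
\Bigl(\frac{s^{-1}+|\kappa|}{|\lambda-i\kappa\cdot\omega|}+\frac{|\kappa|}{|\lambda-i\kappa\cdot\omega|^2}\Bigr).
\]
By \eqref{geom}, $\int d^{-2}\,dV\le C\log(2+1/D)$, and the integral of this bound over $\{Y:D\le4s\}$ is at most $Cs\Lambda$. Using \eqref{small} and $\Lambda\le1/\lambda$, we find
\begin{equation}\label{e3}
\mu\,\|d^{-2}\partial u\|\le C\mu\sum_ss\Lambda\Bigl(\frac\Lambda{s^2}+\frac1{\lambda s^2}\Bigr)\le C\,\frac{\mu\Lambda}{\epsilon\lambda}.
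\end{equation}
The right hand sides of \eqref{e1}, \eqref{e2} and \eqref{e3} are all equal to $C\mu^{1/3}\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{averaging}]
Stop the true solution at the first time $t_*\le T$ at which it reaches $\partial K$, or has a collision, or $t=T$. Volume preservation gives, for measurable $H\ge0$,
\begin{equation}\label{vol2}
\int_{\N\times\T}dI_0\,dV_0\int_0^{t_*}H(I(t),V(t))\,dt\le T\,\|H\| .
\end{equation}
While $I\in K$ the velocities are bounded, for fixed $\mu$. So a collision at $t_*$ would make $\int_0^{t_*}d^{-2}dt$ infinite. By \eqref{vol2} with $H=d^{-2}$, this happens only for a null set of initial conditions. Taking for $H$ the indicator function of $\Sigma$, we also see that almost every solution is outside $\Sigma$ for almost all times.

By Lemma~\ref{corr}, such a solution satisfies the integral equation of Lemma~\ref{stab} on $[0,t_*)$, with
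\[
|\rho|\le\eta:=2\mu\sup|u|+\int_0^{t_*}|\mathcal R|\,dt .
\]
If $\eta$ is below a fixed threshold, then $|I-\bar I|\le C\eta$ and $I$ cannot reach $\partial K$, so that $t_*=T$. If $\eta$ is above the threshold we use $\err_\mu\le1$. In both cases $\err_\mu\le C\eta$. Now \eqref{rate} follows from Lemma~\ref{corr} and from \eqref{vol2} with $H=|\mathcal R|$.

By Theorem~\ref{global}, countably many neighborhoods $\N$ cover almost all the elliptic initial conditions. This proves the last assertion.
\end{proof}

\section{Conclusions and open problems}

We have determined the singularity of the double averaged perturbing function at every crossing of two confocal ellipses. For non-overlapping trajectories, the averaged vector field extends from all sides of the crossing set if and only if the crossing is transversal, and then it extends analytically. The generalized solutions form a volume preserving flow, defined almost everywhere for all times, which is the limit in measure of the true evolution.

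Some questions remain. For smooth perturbations the mean error of averaging is $O(\mu^{1/2})$ under a non-degeneracy condition on the frequencies \cite{Nei}, and we do not know whether the exponent $1/3$ in \eqref{rate} is optimal. Our estimate averages over the initial elements as well as over the phases, so it gives no information on a prescribed initial trajectory. Finally, Theorem~\ref{main} applies term by term to several planets with varying trajectories, but the results of Sections~\ref{s:gen}--\ref{s:full} are proved here only for one planet on a fixed ellipse.

\begin{thebibliography}{99}

\bibitem{Aiz} M. Aizenman, \emph{A sufficient condition for the avoidance of sets by measure preserving flows in $\R^n$}, Duke Math. J., \textbf{45} (1978), 809--813.

\bibitem{Ano} D. V. Anosov, \emph{Averaging in systems of ordinary differential equations with rapidly oscillating solutions}, Izv. Akad. Nauk SSSR Ser. Mat., \textbf{24} (1960), 721--742.

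\bibitem{BM} N. N. Bogoliubov and Y. A. Mitropolsky, ``Asymptotic Methods in the Theory of Non-linear Oscillations,'' Gordon and Breach, 1961.

\bibitem{FGN} M. Fenucci, G. F. Gronchi and B. Novakovi\'c, \emph{Maps of secular resonances in the NEO region}, arXiv:2302.08126 (2023).

\bibitem{FGS} M. Fenucci, G. F. Gronchi and M. Saillenfest, \emph{Proper elements for resonant planet-crossing asteroids}, arXiv:2201.11392 (2022).

\bibitem{G02} G. F. Gronchi, \emph{Generalized averaging principle and the secular evolution of planet crossing orbits}, Cel. Mech. Dyn. Ast., \textbf{83} (2002), 97--120.

\bibitem{GM98} G. F. Gronchi and A. Milani, \emph{Averaging on Earth-crossing orbits}, Cel. Mech. Dyn. Ast., \textbf{71} (1998), 109--136.

\bibitem{GT} G. F. Gronchi and C. Tardioli, \emph{The evolution of the orbit distance in the double averaged restricted 3-body problem with crossing singularities}, Discrete Contin. Dyn. Syst. Ser. B, \textbf{18} (2013), 1323--1344; arXiv:1206.2584.

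\bibitem{GTo} G. F. Gronchi and G. Tommei, \emph{On the uncertainty of the minimal distance between two confocal Keplerian orbits}, Discrete Contin. Dyn. Syst. Ser. B, \textbf{7} (2007), 755--778.

\bibitem{Hor} L. H\"ormander, ``An Introduction to Complex Analysis in Several Variables,'' 3rd edition, North-Holland, 1990.

\bibitem{LZ} M. L. Lidov and S. L. Ziglin, \emph{The analysis of restricted circular twice-averaged three body problem in the case of close orbits}, Celestial Mech., \textbf{9} (1974), 151--173.

\bibitem{LM} P. Lochak and C. Meunier, ``Multiphase Averaging for Classical Systems,'' Springer, 1988.

\bibitem{MG} S. Mar\`o and G. F. Gronchi, \emph{Long term dynamics for the restricted $N$-body problem with mean motion resonances and crossing singularities}, SIAM J. Appl. Dyn. Syst., \textbf{17} (2018), 1786--1815.

\bibitem{Nei} A. I. Neishtadt, \emph{Averaging in multifrequency systems II}, Soviet Phys. Dokl., \textbf{21} (1976), 80--82.

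\bibitem{Pham} F. Pham, ``Singularities of Integrals,'' Springer, 2011.

\end{thebibliography}
\end{document}
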